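\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\val}{val}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Summing Distances in Planar Triangulations in Near-Linear Time:\\ A Range-Update Viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wiener index of a graph is the sum of all its pairwise distances. For planar graphs it can be computed in $\tO(n^{5/3})$ time. To our knowledge, no bound below $n^{3/2}$ was known even for unweighted triangulations. We give a deterministic $O(n\log^3 n)$ time algorithm for unweighted planar triangulations, and more generally for unweighted plane graphs in which all faces but one have bounded length.

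The algorithm builds a circuit of size $O(n\log n)$ for the whole distance matrix. One pass over this circuit gives the closeness centrality of every vertex, or the exact product of a vector with the matrix of distances, of squared distances, or of values $\gamma^{d(u,v)}$. Our starting point is lazy propagation on partition trees, as used by Hossain, Wang and Yu to price combinatorial securities. We let all sources that see a node of the tree in the same way share one visit to it. This is efficient because of a new structural fact: identifying the vertices whose distances to a face differ by a constant leaves a planar graph.

For an arbitrary unweighted planar graph with diameter $D$ and faces of length at most $W$, the running time is $\tO(n\cdot\min\{W,D,\sqrt n\})$.
\end{abstract}

\section{Introduction}

Many statistics of a network add up a function of the distance over pairs of vertices. The Wiener index, the sum of all distances, originates in chemistry~\cite{Wiener}. Closeness centrality and the median vertex are determined by the sums $\sum_v d(u,v)$. Classical multidimensional scaling multiplies vectors by the matrix of squared distances, and entropic optimal transport multiplies them by the matrix $(e^{-d(u,v)/\varepsilon})$~\cite{Solomon,CLPS}. The underlying graph is often planar with short faces, for instance a triangulated mesh or a fullerene.

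Each of these tasks has input and output of linear size, but involves $n^2$ distances. For planar graphs, Cabello~\cite{Cabello} gave the first truly subquadratic algorithm for the Wiener index, and Gawrychowski, Kaplan, Mozes, Sharir and Weimann~\cite{GKMSW} improved it to $\tO(n^{5/3})$. Near-linear algorithms have required either bounded treewidth~\cite{CK} or a rigid local structure, as in benzenoid systems~\cite{CKl}. Whether near-linear time is possible has remained open already for unweighted triangulations.

We settle this case, and more generally the case of unweighted planar graphs with faces of bounded length. Hossain, Wang and Yu~\cite{HWY} price combinatorial securities by storing aggregates at the nodes of a partition tree. When a trade shifts all outcomes of a node by the same amount, they record the shift as a lazy tag that acts on the aggregate. Distances behave similarly, because moving a source along an edge shifts its distance vector by $\pm1$ on two sets of vertices. \emph{We show that in a planar graph the work of propagating these tags can be shared among all sources, so that the entire distance matrix is represented by a circuit of near-linear size.}

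\subsection{Our contribution}

Table~\ref{tab:results} lists our bounds. All algorithms are exact and deterministic.

\paragraph{Planar triangulations.}
Section~\ref{sec:tri} contains the main construction. We highlight three results.
\begin{enumerate}
\item Every $n$-vertex planar triangulation has a \emph{distance circuit} of size $O(n\log n)$, computable in $O(n\log^3 n)$ time (Theorem~\ref{thm:tri}). This is an acyclic digraph with exactly one path for each ordered pair of vertices, whose length is their distance.
\item One pass over the circuit computes the Wiener index, all closeness centralities, or a product with a polynomial or exponential distance kernel (Corollary~\ref{cor:apps}). The running time is optimal up to logarithmic factors.
\item The main tool is a planar compression theorem (Theorem~\ref{thm:compress}). Whatever lies inside a face of length $\ell$ of a connected subgraph can be replaced, in near-linear time, by a \emph{planar} graph of size $O(\ell^2)$. Up to a known offset, the replacement preserves the distances from \emph{every} removed vertex to the subgraph. Since the result is planar, it can be compressed again.
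\end{enumerate}

\paragraph{Other planar graphs.}
Section~\ref{sec:beyond} extends the construction to all unweighted planar graphs. The time is near-linear in a parameter that we call the area (Theorem~\ref{thm:area}), and never exceeds $O(n^{3/2}\log^2 n)$ (Proposition~\ref{prop:worst}). We do not obtain near-linear time when the faces and the diameter are both large, nor for arbitrary edge weights.

\begin{table}[ht]
\caption{Time to compute the Wiener index and all closeness centralities of an unweighted plane graph. In the first two rows, one face may have arbitrary length.}\label{tab:results}
\centering
\begin{tabular}{lll}
\toprule
Graphs & Running time & Results\\
\midrule
Triangulations, bounded faces & $O(n\log^3 n)$ & Theorems~\ref{thm:tri} and~\ref{thm:area}\\
Faces of length at most $W$ & $O(nW\log^3 n)$ & Theorem~\ref{thm:area}\\
Diameter $D$ & $O(nD\log^3 n)$ & Theorem~\ref{thm:area}\\
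All plane graphs & $O(n^{3/2}\log^2 n)$ & Proposition~\ref{prop:worst}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

\paragraph{Distance sums and diameter.}
The algorithms of~\cite{Cabello,GKMSW} use Voronoi diagrams and allow weights and directions. More recent progress concerns the diameter. Abboud, Mozes and Weimann~\cite{AMW} compute it in $\tO(nD^2)$ time for unweighted planar graphs, and Fredslund-Hansen, Mozes and Weimann~\cite{FMW} in $\tO(n^{8/5})$ time. Zheng and Prigan~\cite{ZP} reach $\tO(n^{3/2})$ for weighted planar digraphs. Even if these bounds were carried over to sums, none would go below $n^{3/2}$ on triangulations of diameter $\Theta(\sqrt n)$.

\paragraph{Patterns and emulators.}
The pattern of a vertex is its vector of distances to a face, up to an additive constant. Li and Parter~\cite{LP} bounded the number of patterns on a face of length $\ell$ by $O(\ell^3)$. The tight bound $O(\ell^2)$ is proved in~\cite{FMW}, which connects patterns to the weakly separated sets of Leclerc and Zelevinsky~\cite{LZ}. We use this bound as a black box. Tabulating answers by pattern is an established technique, used for distance oracles in~\cite{FMWN} and for the Wiener index of minor-free graphs in~\cite{LW}. Mozes, Wallheimer and Weimann~\cite{MWW} list the patterns of one face in near-linear time by following dual cycles, and Lemma~\ref{lem:compute} adapts their method.

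Planar emulators of size $O(\ell^2)$ are known for the distances \emph{among} the vertices of a face~\cite{CO,GHP}. We also need to represent all interior vertices. Our drawing of the quotient graph borrows the projection that Oh, Postnikov and Speyer~\cite{OPS} use to embed plabic tilings, although our proof does not depend on their results.

\paragraph{Range query range update.}
From~\cite{HWY} we take the partition tree with lazy tags, the formulation of tags as an action that distributes over aggregation, and the particular actions on sums of exponentials and on power sums. There, an operation costs the visiting number of the tree, in the sense of Chazelle and Welzl~\cite{CW}. Section~\ref{sec:circuit} explains why we have to go below this cost.

\section{Preliminaries}

The input $G$ is a simple connected plane graph with $n\ge3$ vertices, unit edge lengths, distance function $d$ and diameter $D$. We write $|H|$ for the number of edges of a graph $H$, and $|f|$ for the length of the boundary walk of a face $f$. We work on a word RAM with $O(\log n)$-bit words, and count operations on the aggregated values separately.

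\subsection{Distance aggregation}

\begin{definition}\label{def:agg}
Let $(\mathcal Z,\oplus)$ be a commutative semigroup. Let $\tau_a:\mathcal Z\to\mathcal Z$, for $a\in\N$, satisfy
\[
\tau_0=\mathrm{id},\qquad \tau_a\circ\tau_b=\tau_{a+b},\qquad \tau_a(z\oplus z')=\tau_a(z)\oplus\tau_a(z').
\]
Given $z:V(G)\to\mathcal Z$, the \defn{distance aggregation problem} asks for
$\bigoplus_{v}\tau_{d(u,v)}(z(v))$ for every vertex $u$.
\end{definition}

\begin{example}[Power sums]\label{ex:power}
Let $\mathcal Z=\R^{k+1}$ with addition, and let $\tau_a(m)_j=\sum_{i\le j}\binom ji a^{j-i}m_i$ for $0\le j\le k$. With $z(v)=(x_v,0,\dots,0)$, the answer at $u$ lists $\sum_v d(u,v)^jx_v$ for all $j\le k$.
\end{example}

\begin{example}[Exponential kernel]\label{ex:exp}
Let $\mathcal Z=\R$ with addition, and let $\tau_a(z)=\gamma^az$. With $z(v)=x_v$, the answer at $u$ is $\sum_v\gamma^{d(u,v)}x_v$.
\end{example}

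\subsection{Networks and patterns}

Compression does not preserve symmetry of distances, so we work in a slightly larger class of graphs.

\begin{definition}
A \defn{network} is a connected loopless plane multigraph in which each edge has a cost in each direction. The two costs are nonnegative integers whose sum is at most $1$. We write $d_H(u,v)$ for the least cost of a walk from $u$ to $v$ in a network $H$. A \defn{disk network} has a designated face bounded by a simple cycle $s_0,\dots,s_{\ell-1}$ of \emph{terminals}, where $\ell\ge3$.
\end{definition}

To turn $G$ into a network, subdivide each edge, and charge $1$ for entering a subdivision vertex and $0$ for leaving it. Distances between original vertices do not change.

For $\psi:\Z_\ell\to\R$, let $\Delta\psi(i)=\psi(i+1)-\psi(i)$. In a disk network, the \emph{profile}, \emph{pattern} and \emph{offset} of a vertex $u$ are
\[
\phi_u(i)=d_H(u,s_i),\qquad p_u=\Delta\phi_u,\qquad o(u)=\min_i\phi_u(i).
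\]
Two vertices have the same pattern exactly when their profiles differ by a constant.

\subsection{Known tools}

\begin{theorem}[{\cite[Lemma 1]{FMW}}; see also~\cite{LZ}]\label{thm:count}
Let $\mathcal B\subseteq\{0,1\}^\ell$ consist of vectors with exactly $m$ ones. Suppose that no difference of two members of $\mathcal B$ has a subsequence of four nonzero entries with alternating signs. Then $|\mathcal B|\le m(\ell-m)+1$.
\end{theorem}

\begin{theorem}[\cite{Klein}]\label{thm:mssp}
A plane digraph of size $m$ with nonnegative lengths and a designated face can be preprocessed in $O(m\log m)$ time, so that the distance from any vertex of that face to any vertex is reported in $O(\log m)$ time.
\end{theorem}

\begin{theorem}[\cite{Miller}]\label{thm:miller}
Consider a simple $2$-connected plane graph with $m$ vertices and faces of length at most $5$. Give the faces nonnegative weights that sum to $1$, none exceeding $2/3$. In $O(m)$ time one can find a simple cycle of length $O(\sqrt m)$ with weight at most $2/3$ on each side.
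\end{theorem}

\section{Algorithmic results for triangulations}\label{sec:tri}

Section~\ref{sec:circuit} reduces distance aggregation to the construction of a circuit. Section~\ref{sec:compress} proves the compression theorem, and Section~\ref{sec:tree} applies it along a partition tree.

\subsection{From lazy propagation to circuits}\label{sec:circuit}

In Examples~\ref{ex:power} and~\ref{ex:exp}, one could keep the value $\tau_{d(u,v)}(z(v))$ at each vertex $v$ while the source $u$ walks through the graph. Each step makes two range updates and one query, which the scheme of~\cite{HWY} supports in time proportional to the visiting number. This is too slow already on a $\sqrt n\times\sqrt n$ grid, where the ranges are axis-parallel halfplanes. In any partition tree, one of these $O(\sqrt n)$ halfplanes separates $\Omega(\sqrt n)$ pairs of consecutive leaves, so the visiting number is $\Omega(\sqrt n)$.

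The waste is that a tree node is revisited with distance vectors that it has seen before, up to a shift. We therefore keep one copy of the node for each such vector, and put the shifts on the arcs.

\begin{definition}
A \defn{distance circuit} for $G$ is an acyclic digraph with a \emph{tag} in $\N$ on each arc. For each vertex of $G$ it has an input node, and an output node without outgoing arcs. For all $u,v\in V(G)$, exactly one path leads from the input of $u$ to the output of $v$, and its tags sum to $d(u,v)$. The \emph{size} of the circuit is its number of nodes and arcs.
\end{definition}

We always delete the nodes that lie on no input--output path. Afterwards, the tags on any path sum to at most $D$.

\begin{lemma}\label{lem:eval}
Given a distance circuit of size $S$, distance aggregation takes $O(S)$ applications of $\oplus$ and of the maps $\tau_a$.
\end{lemma}

\begin{proof}
Give the output of $v$ the value $z(v)$. In reverse topological order, set $\val(x)=\bigoplus\tau_a(\val(y))$, where the sum is over the arcs $x\to y$ and $a$ is the tag of the arc. By induction and Definition~\ref{def:agg}, $\val(x)$ has one term $\tau_b(z(v))$ for each path from $x$ to the output of a vertex $v$, where $b$ is the sum of its tags. At the input of $u$, this is the required answer.
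\end{proof}

\subsection{Planar compression}\label{sec:compress}

For a connected plane graph $Q$, define $\load(Q)=\sum_f|f|^2$, where $f$ ranges over the faces of $Q$.

\begin{theorem}\label{thm:compress}
Let $H$ be a network, and let $Q$ be a connected subgraph of $H$ whose faces have length at least $3$. In $O(|H|\log^2|H|)$ time we can compute a network $H'$ containing $Q$, with the same costs and embedding, and maps $\pi:V(H)\to V(H')$ and $\sigma:V(H)\to\N$, such that
\begin{equation}\label{eq:compress}
d_H(u,v)=\sigma(u)+d_{H'}(\pi(u),v)\qquad\text{for all }u\in V(H),\ v\in V(Q).
\end{equation}
Moreover, $|H'|=O(\load(Q))$ and $|H'|\le|H|+4|Q|$.
\end{theorem}

Inside each face of $Q$ we will identify vertices with equal patterns. Such a class of vertices need not be connected, so the quotient need not be a minor. The main task is to prove that it is planar nonetheless. We do so by giving an explicit straight-line drawing.

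\subsubsection{Unimodal differences}

Call $\psi:\Z_\ell\to\R$ \defn{unimodal} if there are no four distinct indices $a,b,c,e$, in this cyclic order, with
\begin{equation}\label{eq:violation}
\min\{\psi(a),\psi(c)\}>\max\{\psi(b),\psi(e)\}.
\end{equation}
Negation and adding a constant preserve unimodality. Let $y_i=(i,i^2)$ for $0\le i<\ell$, and define the linear map
\[
\Lambda(\psi)=\sum_{i=0}^{\ell-1}\Delta\psi(i)\,y_i\in\R^2 .
\]

\begin{lemma}\label{lem:uni}
Let $\psi$ be unimodal.
\begin{enumerate}
\item[(a)] $\Delta\psi$ has no subsequence of four nonzero entries with alternating signs.
\item[(b)] If $\psi$ is not constant, then $\Lambda(\psi)\ne0$.
\item[(c)] Strictly decreasing $\psi$ at one of its minimizers gives a nonconstant unimodal function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\psi$ is not constant, and fix a minimizer $b$ and a maximizer $a$. Travel from $b$ to $a$ along either arc of the cycle. If we met $c$ and later $e$ with $\psi(c)>\psi(e)$, these four indices would satisfy~\eqref{eq:violation}. So $\psi$ is monotone on both arcs. Thus $\Delta\psi$ is nonnegative on one arc and nonpositive on the other, which gives the claim.

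(b) By (a), the nonzero sequence $\Delta\psi(0),\dots,\Delta\psi(\ell-1)$ changes sign at most twice. Hence some polynomial $q$ of degree at most $2$ has the sign of $\Delta\psi(i)$ at every $i$ with $\Delta\psi(i)\ne0$. Then $\sum_i\Delta\psi(i)q(i)>0$. Since $\sum_i\Delta\psi(i)=0$, this is impossible if $\Lambda(\psi)=0$.

(c) The changed index becomes the unique minimizer, so in~\eqref{eq:violation} it cannot be $a$ or $c$. If it is $b$ or $e$, the right side is the same as before the change. So any violation was already a violation for $\psi$.
\end{proof}

Now fix a disk network $H$. To control the interiors of edges in the drawing, we consider the interpolated profiles
\[
\mathcal M=\{(1-t)\phi_u+t\phi_v:\ uv\text{ is an edge of }H,\ 0\le t\le1\}.
\]

\begin{lemma}\label{lem:diff}
The difference of any two members of $\mathcal M$ is unimodal.
\end{lemma}

\begin{proof}
Name the ends of an edge $uv$ so that moving from $u$ to $v$ costs $0$. Then $\phi_v-\phi_u$ takes values in $\{0,1\}$, and therefore
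\[
(1-t)\phi_u+t\phi_v=\min\{\phi_u+t,\ \phi_v\}.
\]
This is the profile of a new vertex with one-way arcs to $u$ and $v$ of costs $t$ and $0$. We can draw the new vertex next to the edge, outside the designated face. It has no incoming arcs, so it changes no other distance. Hence any two members of $\mathcal M$ are the profiles of two vertices $x,x'$ in one plane digraph with the same designated face.

Suppose $\psi=\phi_x-\phi_{x'}$ satisfies~\eqref{eq:violation}. Take shortest paths from $x'$ to $s_a$ and $s_c$, and from $x$ to $s_b$ and $s_e$. The first two paths connect $s_a$ with $s_c$, and the last two connect $s_b$ with $s_e$. These terminals alternate on a face. So a path from $x'$ to some $s_i$ with $i\in\{a,c\}$ shares a vertex with a path from $x$ to some $s_j$ with $j\in\{b,e\}$. Exchanging their tails gives
\[
\phi_x(i)+\phi_{x'}(j)\le\phi_{x'}(i)+\phi_x(j).
\]
That is, $\psi(i)\le\psi(j)$, contradicting~\eqref{eq:violation}.
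\end{proof}

\subsubsection{The quotient of a disk network}

The \defn{quotient} $H^\circ$ is the simple graph whose vertices are the patterns of the vertices of $H$. Distinct patterns $p,q$ are adjacent if $p=p_u$ and $q=p_v$ for some edge $uv$ of $H$. The normalized profile $\bar\phi_p=\phi_u-o(u)$ depends only on $p=p_u$. Moving from $p$ to a neighbor $q$ costs
\[
c(p,q)=\max_i\bigl(\bar\phi_p(i)-\bar\phi_q(i)\bigr).
\]

\begin{lemma}\label{lem:quot}
The quotient is connected and has at most $\ell^2/4+1$ vertices. On each edge, the two costs are nonnegative integers with sum $1$. For every vertex $u$ of $H$ and every $i$,
\[
d_{H^\circ}(p_u,p_{s_i})=d_H(u,s_i)-o(u).
\]
\end{lemma}

\begin{proof}
Connectivity is inherited from $H$. Let $\alpha_i$ be the cost of the boundary edge from $s_i$ to $s_{i+1}$, and $\beta_i$ its cost in the other direction. Then $-\beta_i\le p_u(i)\le\alpha_i$. So $(p_u(i)+\beta_i)_i$ is a $0/1$ vector with exactly $\sum_i\beta_i$ ones. By Lemmas~\ref{lem:diff} and~\ref{lem:uni}(a), Theorem~\ref{thm:count} applies to these vectors and bounds the number of patterns.

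Consider an edge $uv$ of cost $\alpha$ from $u$ to $v$, with $p_u\ne p_v$. The integer function $\phi_u-\phi_v$ is nonconstant and lies between $\alpha-1$ and $\alpha$, so it takes both values. Hence $c(p_u,p_v)+c(p_v,p_u)=1$ and
\begin{equation}\label{eq:cost}
c(p_u,p_v)=\alpha-o(u)+o(v).
\end{equation}
Evaluating at a zero of $\bar\phi_q$ shows that $c(p,q)\ge0$.

For the distances, note that $\phi_{s_i}(i)=o(s_i)=0$. Summing $\bar\phi_p(i)-\bar\phi_q(i)\le c(p,q)$ along any walk from $p_u$ to $p_{s_i}$ shows that the walk costs at least $\phi_u(i)-o(u)$.

Conversely, map a shortest path from $u$ to $s_i$ into $H^\circ$. Consider a step $v\to v'$ of cost $\alpha$ on this path. If $p_v\ne p_{v'}$, its image costs $\alpha-o(v)+o(v')$ by~\eqref{eq:cost}. If $p_v=p_{v'}$, the step disappears, and the same expression is zero because $\alpha=\phi_v(i)-\phi_{v'}(i)=o(v)-o(v')$. The total cost telescopes to $\phi_u(i)-o(u)$.
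\end{proof}

\begin{lemma}\label{lem:planar}
Add to $H^\circ$ new vertices $t_0,\dots,t_{\ell-1}$ and a \emph{spoke} from $p_{s_i}$ to $t_i$ for each $i$. The resulting graph has a crossing-free drawing in a closed disk, with $t_0,\dots,t_{\ell-1}$ on the boundary in this cyclic order and everything else in the interior.
\end{lemma}

\begin{proof}
Draw $p_u$ at $\Lambda(\phi_u)$ and draw the edges straight. Every point of the drawing is $\Lambda(\phi)$ for some $\phi\in\mathcal M$. By Lemmas~\ref{lem:diff} and~\ref{lem:uni}(b), two members $\phi,\phi'$ of $\mathcal M$ give the same point only if $\Delta\phi=\Delta\phi'$. In particular, distinct vertices get distinct points.

Let $pq$ be an edge of $H^\circ$. The function $\bar\phi_p-\bar\phi_q$ is unimodal and takes two consecutive values. So $p-q$ has one entry $+1$, one entry $-1$, and zeros elsewhere. For $0<t<1$, the vector $(1-t)p+tq$ thus has exactly two nonintegral entries, and is not the pattern of a vertex. Rounding one of these entries up and the other down, in the two possible ways, recovers $\{p,q\}$. Hence the interior of an edge meets no vertex and no other edge.

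Let $\mathbf 1_i$ be the indicator function of $i$, and consider the open ray
\[
R_i=\{\Lambda(\phi_{s_i}-t\mathbf 1_i):t>0\},
\]
which starts at $p_{s_i}$. Every $\phi\in\mathcal M$ satisfies $\phi(j)\le\phi(i)+d_H(s_i,s_j)$, since profiles do and the inequality is preserved by convex combinations. Equivalently, the unimodal function $\phi_{s_i}-\phi$ is minimized at $i$. By Lemma~\ref{lem:uni}(c) and (b), $\Lambda(\phi_{s_i}-t\mathbf 1_i-\phi)\ne0$. So $R_i$ avoids the drawing.

For $i\ne j$, the function $\phi_{s_i}-\phi_{s_j}$ is likewise minimized at $i$ and maximized at $j$. Lowering it at $i$ and raising it at $j$ gives a nonconstant unimodal function, by two applications of Lemma~\ref{lem:uni}(c). So $R_i$ and $R_j$ are disjoint.

The direction of $R_i$ is $-\Lambda(\mathbf 1_i)=y_i-y_{i-1}$, with indices modulo $\ell$. These are the consecutive edge vectors of a strictly convex polygon. Therefore a sufficiently large circle meets the rays in the cyclic order $R_0,\dots,R_{\ell-1}$. The parts of the rays inside this circle are the spokes.
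\end{proof}

We cannot afford to write down the patterns, but the two integers $\Lambda(\phi_u)$ identify them. The next lemma is proved in Appendix~\ref{app:compute}.

\begin{lemma}\label{lem:compute}
In $O(|H|\log^2|H|)$ time we can compute $H^\circ$ with its costs, the embedding of Lemma~\ref{lem:planar}, all offsets, and the map from $V(H)$ to $V(H^\circ)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Since $Q$ is connected, each face $f$ of $Q$ is an open disk. Cut $H$ open along the boundary of $f$ to obtain a disk network $H_f$. Its terminals $s_0,\dots,s_{|f|-1}$ are distinct copies of the corners of $f$, joined by copies of the boundary edges. It also contains everything that $H$ draws inside $f$, attached at the corresponding corners. Let $\hat s_i\in V(Q)$ be the vertex copied by $s_i$. We have $\sum_f|H_f|=|H|+|Q|$.

To form $H'$, keep $Q$ and draw $H_f^\circ$ inside each face $f$. By Lemma~\ref{lem:planar}, reflecting the drawing if necessary, we can attach the $i$th spoke at the $i$th corner of $f$ without crossings. Spokes cost $0$ in both directions. By Lemma~\ref{lem:quot}, $H'$ is a network.

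Each $H_f^\circ$ is simple and planar, so $|H_f^\circ|=O(|f|^2)$. Also $|H_f^\circ|\le|H_f|$, and there are $2|Q|$ spokes. This gives both size bounds. The time bound follows from Lemma~\ref{lem:compute}.

In either network, a walk between vertices of $Q$ consists of edges of $Q$ and excursions into single faces. In $H'$, the cheapest excursion into $f$ from corner $i$ to corner $j$ costs $d_{H_f}(s_i,s_j)$, by Lemma~\ref{lem:quot}. In $H$, every such excursion costs at least this much, and some walk from $\hat s_i$ to $\hat s_j$ costs exactly this much. Hence $d_H$ and $d_{H'}$ agree on $V(Q)$. For $u\in V(Q)$ we set $\pi(u)=u$ and $\sigma(u)=0$.

For $u$ inside $f$, let $\pi(u)=p_u$ and $\sigma(u)=o(u)$, both taken in $H_f$. Splitting walks at their first vertex in $Q$ gives, for $v\in V(Q)$,
\begin{align*}
d_H(u,v)&=\min_i\bigl(d_{H_f}(u,s_i)+d_H(\hat s_i,v)\bigr),\\
d_{H'}(p_u,v)&=\min_i\bigl(d_{H_f^\circ}(p_u,p_{s_i})+d_{H'}(\hat s_i,v)\bigr).
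\end{align*}
By Lemma~\ref{lem:quot}, corresponding terms differ by $o(u)$. This proves~\eqref{eq:compress}.
\end{proof}

\subsection{Partition tree scheme}\label{sec:tree}

\begin{definition}
A \defn{piece tree} for $G$ is a rooted tree whose nodes, called \emph{pieces}, are connected subgraphs of $G$ with at least one edge. The root is $G$. Each piece has at most four children, which are subgraphs of it. Each leaf has at most three edges, and each vertex of $G$ belongs to some leaf. The \emph{weight} of the tree is $\sum_Q m(Q)$, where
\[
m(Q)=\min\Bigl\{\load(Q),\ \sum_{Q'}|Q'|\Bigr\}
\]
and $Q'$ ranges over $Q$ and its ancestors.
\end{definition}

We assign each vertex of $G$ to one leaf that contains it. This makes the piece tree a partition tree on $V(G)$. Its weight plays the role of the visiting number, but it is paid once for all sources together.

\begin{theorem}\label{thm:tree}
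Given a piece tree for $G$ of weight $S$, a distance circuit of size $O(S)$ can be built in $O(S\log^2S)$ time.
\end{theorem}

\begin{proof}
Subdivide $G$ to obtain a network $H_G$, and subdivide the pieces accordingly. All their faces now have length at least $4$. Going down the tree, we compute for each piece $Q$ a network $H_Q$ that contains it. For a child $Q'$ of $Q$, apply Theorem~\ref{thm:compress} to $H_Q$ and $Q'$, obtaining $H_{Q'}$, $\pi_{Q'}$ and $\sigma_{Q'}$. The two size bounds of that theorem give $|H_Q|=O(m(Q))$. Each network is compressed at most four times, so the total time is $O(S\log^2S)$.

The circuit has a node $(Q,x)$ for each piece $Q$ and each $x\in V(H_Q)$. The input of $u$ is $(G,u)$, and the outputs are additional nodes. There are two kinds of arcs.
\begin{itemize}
\item For each child $Q'$ of $Q$, an arc with tag $\sigma_{Q'}(x)$ leads from $(Q,x)$ to $(Q',\pi_{Q'}(x))$.
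\item For a leaf $Q$ and each vertex $v$ assigned to it, an arc with tag $d_{H_Q}(x,v)$ leads from $(Q,x)$ to the output of $v$. Here $H_Q$ has constant size, so these tags take constant time each.
\end{itemize}
The size is $O(S)$. A path from the input of $u$ to the output of $v$ must follow the tree from the root to the leaf of $v$, and exactly one arc is available for each step. All pieces on the way contain $v$. Applying~\eqref{eq:compress} at each step shows that the tags sum to $d_{H_G}(u,v)=d(u,v)$.
\end{proof}

A planar piece with $r$ triangles typically has a boundary of length about $\sqrt r$, and the square of this length matches its size. Appendix~\ref{app:decomp} makes this precise.

\begin{lemma}\label{lem:decomp}
For a simple triangulation of the sphere with $n$ vertices, a piece tree of weight $O(n\log n)$ can be computed in $O(n\log n)$ time.
\end{lemma}

Theorem~\ref{thm:tree} and Lemma~\ref{lem:decomp} give our main result.

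\begin{theorem}\label{thm:tri}
For a simple triangulation of the sphere with $n$ vertices, a distance circuit of size $O(n\log n)$ can be built in $O(n\log^3n)$ time.
\end{theorem}

\section{Beyond triangulations}\label{sec:beyond}

\subsection{Longer faces}

Fix any face $f_0$ of $G$, for instance a longest one, and define the \defn{area}
\[
A=n+\sum_{f\ne f_0}|f|\cdot\min\{|f|,D\}.
\]
The face lengths sum to $O(n)$. So $A=O(n\min\{W,D\})$ if all faces other than $f_0$ have length at most $W$.

\begin{theorem}\label{thm:area}
A distance circuit for $G$ of size $O(A\log n)$ can be built in $O(A\log^3n)$ time.
\end{theorem}

\begin{proof}
We extend $G$, in $O(A)$ time, to a simple triangulation of the sphere with $O(A)$ vertices, without changing distances between vertices of $G$. Then we apply Theorem~\ref{thm:tri} and keep only the inputs and outputs of $V(G)$. Note that $A=O(n^2)$.

One breadth-first search gives a number $\hat D$ with $D\le\hat D\le2D$. Let $f\ne f_0$ have boundary walk $s_0,\dots,s_{\ell-1}$, and let $k=\lceil\min\{\ell,\hat D\}/2\rceil$. Write $(i,0)$ for $s_i$. Inside $f$, add $k$ concentric cycles with vertices $(i,t)$, for $i\in\Z_\ell$ and $1\le t\le k$. Join $(i,t-1)$ to $(i,t)$ and to $(i+1,t)$. Finally, add a center adjacent to all of the last cycle. This triangulates $f$. It creates no parallel edges, because $\ell\ge3$ and $s_i\ne s_{i+1}$.

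Consider a path through $f$ between two of its corners. If it avoids the center, the map $(i,t)\mapsto s_i$ sends it to a walk in $G$ that is no longer. If it uses the center, its length exceeds $\min\{\ell,\hat D\}$, which bounds the distance between its ends in $G$. So no shortcut is created.

In $f_0$, add a single cycle $C$ in the same way, without a center. By the same projection, this creates no shortcut. We now have a triangulated disk bounded by the chordless cycle $C$. Glue it along $C$ to a mirror copy of itself. The result is a simple triangulation of the sphere. Folding the copy back onto the original maps edges to edges, so the copy creates no shortcut either.
\end{proof}

\begin{example}
We have $A=O(n)$ for triangulated disks, quadrangulations and fullerenes. For a triangulation with integer edge lengths in $\{1,\dots,K\}$, subdividing the edges into unit edges gives $A=O(nK^2)$.
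\end{example}

\subsection{Arbitrary faces}

When the area is large, we use subtrees as pieces.

\begin{proposition}\label{prop:worst}
A distance circuit for $G$ of size $O(n^{3/2})$ can be built in $O(n^{3/2}\log^2n)$ time.
\end{proposition}

\begin{proof}
Give the root a single child, a spanning tree of $G$. A tree with $r\ge2$ edges splits at a centroid vertex into two edge-disjoint subtrees with at most $2r/3$ edges each. Recurse until single edges remain.

A subtree $Q$ with $r$ edges has one face, of length $2r$. The sizes of its ancestors sum to $O(n)$, so $m(Q)=O(\min\{r^2,n\})$. Each edge lies in $O(1)$ subtrees with $2^j\le r<2^{j+1}$, so there are $O(n/2^j)$ such subtrees. The weight is therefore
\[
O\Bigl(\sum_j\frac n{2^j}\min\{4^j,n\}\Bigr)=O(n^{3/2}),
\]
and Theorem~\ref{thm:tree} applies.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor:apps}
Let $S$ be the size of any of the circuits above, so that $S=O(n\log n)$ if all faces but one have bounded length. Once the circuit is built, we can compute:
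\begin{enumerate}
\item all sums $\sum_vd(u,v)$, and hence the Wiener index, all closeness centralities and all median vertices, in $O(S)$ time;
\item the vector $\bigl(\sum_vd(u,v)^kx_v\bigr)_u$, for any $x$ and integer $k\ge1$, in $O(k^2S)$ arithmetic operations;
\item the vector $\bigl(\sum_v\gamma^{d(u,v)}x_v\bigr)_u$, for any $x$ and $\gamma$, in $O(S)$ additions and multiplications;
\item the number of vertices at distance $j$ from $u$, for all $u$ and $j$, in $O(SD)$ time;
\item all eccentricities, in $O(S)$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:eval}. Items 1 and 2 use Example~\ref{ex:power}; in item 1 all numbers have $O(\log n)$ bits. Item 3 uses Example~\ref{ex:exp} and a table of $\gamma^0,\dots,\gamma^D$. For item 4, use integer polynomials in a variable $q$, with $z(v)=1$ and $\tau_a(z)=q^az$. All degrees are at most $D$. For item 5, take $\oplus=\max$, $z(v)=0$ and $\tau_a(z)=z+a$.
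\end{proof}

By item 3, each iteration of Sinkhorn's algorithm with the exact shortest-path cost on a planar triangulation takes $O(n\log n)$ operations.

\section{Open problems and conclusion}

Sharing lazy tags among sources yields near-linear algorithms for distance sums in unweighted planar graphs with short faces or small diameter. Three questions remain. First, can the bound $\tO(n^{3/2})$ be improved when the faces and the diameter are both large? Second, can the polynomial dependence on integer edge lengths be removed? Our count of patterns relies on adjacent vertices having almost equal profiles. Third, does the result extend to triangulated surfaces of higher genus? There, differences of profiles need not be unimodal, and the drawing in Lemma~\ref{lem:planar} no longer applies.

\appendix

\section{Proof of Lemma~\ref{lem:compute}}\label{app:compute}

Let $m=|H|$. Apply Theorem~\ref{thm:mssp} to $H$ with all arcs reversed, so that any entry $p_u(i)$ is available in $O(\log m)$ time.\footnote{To avoid zero-cost cycles, replace each cost $c$ by $(m+1)c+1$, and recover distances by integer division by $m+1$. Among parallel arcs, keep a cheapest one.} One shortest-path computation from the set of terminals in the reversed graph gives all offsets.

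\paragraph{The cuts.}
Let $K_i$ be the set of edges $uv$ with $p_u(i)\ne p_v(i)$. As shown in the proof of Lemma~\ref{lem:planar}, the patterns at the ends of an edge differ in zero or two entries. Hence $\sum_i|K_i|\le2m$.

Let $\alpha_i,\beta_i$ be as in the proof of Lemma~\ref{lem:quot}. If $\alpha_i+\beta_i=0$, then $K_i$ is empty. Otherwise the vertices split into
\[
U=\{u:p_u(i)=\alpha_i\}\qquad\text{and}\qquad U'=\{u:p_u(i)=-\beta_i\}.
\]
Suppose $u\in U$, and let $v$ lie on a shortest path from $u$ to $s_i$. Then
\[
\phi_v(i+1)\ge\phi_u(i+1)-d_H(u,v)=\phi_u(i)+\alpha_i-d_H(u,v)=\phi_v(i)+\alpha_i,
\]
so $v\in U$. Thus $U$ is either empty, or connected and contains $s_i$. Symmetrically, $U'$ is either empty, or connected and contains $s_{i+1}$.

It follows that $K_i$ is nonempty exactly when it contains the boundary edge $s_is_{i+1}$. In that case both sides of the cut are connected. By planar duality, $K_i$ is then a simple cycle in the dual graph, passing through the designated face.

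\paragraph{Tracing the cuts.}
Store each face walk in an array. For each nonempty $K_i$, start from the edge $s_is_{i+1}$ and follow the dual cycle until it returns to the designated face. When we enter a face across an edge of $K_i$, the rest of its boundary walk leads from one side of the cut to the other and contains exactly one edge of $K_i$. Binary search finds this edge with $O(\log m)$ queries. So all cuts are listed in $O(m\log^2m)$ time, together with the difference $p_v(i)-p_u(i)$ for each $uv\in K_i$.

\paragraph{Building the quotient.}
We now know $\Lambda(\phi_v)-\Lambda(\phi_u)$ for every edge $uv$. Compute $\Lambda(\phi_{s_0})$ with $\ell$ queries, and obtain all other values along a spanning tree. The coordinates are integers of size $O(\ell^3)$.

By Lemmas~\ref{lem:diff} and~\ref{lem:uni}(b), two vertices have the same pattern exactly when these coordinates agree. Sorting therefore gives the vertices and edges of $H^\circ$, and~\eqref{eq:cost} gives the costs. Finally, sorting the edge directions and the spoke directions $y_i-y_{i-1}$ by angle around each vertex gives the embedding of Lemma~\ref{lem:planar}. These steps take $O(m\log m)$ time. \qed

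\section{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

We use cycle separators with a star inside each hole, as in~\cite{KMS}, and track the squares of the boundary lengths. Each piece $Q$ will \emph{own} a nonempty set of faces of $G$, all of whose edges lie in $Q$. The other faces of $Q$ are its \emph{holes}. Let $r$ be the number of owned triangles and $h$ the total length of the holes. Then
\[
2|Q|=3r+h\qquad\text{and}\qquad\load(Q)\le9r+h^2.
\]
The root owns all faces and has $h=0$.

\paragraph{One split.}
Put a new vertex in each hole, and join it to each corner of the hole by a path of two edges. The resulting graph $\hat Q$ is simple and has $O(r+h)$ vertices. Its faces are the $r$ owned triangles and $h$ \emph{sectors}. Each sector is bounded by a simple $5$-cycle containing one edge of $Q$. Since $\hat Q$ is connected and all its faces are bounded by simple cycles, it is $2$-connected. For given face weights, Theorem~\ref{thm:miller} yields a cycle $C$ of length $O(\sqrt{r+h})$.

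Fix one side of $C$, containing $r^+$ owned triangles and $g$ sectors. If $r^+=0$, discard it. Otherwise, let $Q^+$ consist of the edges of $Q$ that bound these $r^++g$ faces, and let it own these triangles.

The graph $Q^+$ is connected. Indeed, the faces on one side of $C$ are connected through shared edges, and each contributes a connected subgraph of $Q$. If two of them share an edge of $Q$, their contributions meet. If they share a new edge, they are consecutive sectors, and both contributions contain the corner between them.

An edge of $Q^+$ that bounds a face on the other side lies on $C$. Counting the two sides of each edge gives $2|Q^+|\le3r^++g+|C|$. So the hole length of $Q^+$ satisfies
\begin{equation}\label{eq:hole}
h^+\le g+|C|.
\end{equation}

\paragraph{The children of a piece.}
If $r=1$, the only child of $Q$ is its owned triangle, which is a leaf. Let $r\ge2$. First split $Q$ with uniform weight on the sectors. This is allowed when $h>0$, since then $h\ge3$, and we skip it when $h=0$. Then split each resulting piece that owns at least two triangles, with uniform weight on its owned triangles. The resulting pieces, at most four, are the children of $Q$.

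The children partition the owned triangles of $Q$, and each owns at most $2r/3$ of them. So the depth is $O(\log n)$, and every triangle of $G$ appears as a leaf.

\paragraph{The weight.}
Let $g_1,g_2$ be the numbers of sectors on the two sides of the first split, both zero if it is skipped. Then $g_1+g_2=h$ and $g_1,g_2\le2h/3$, so $g_1^2+g_2^2\le\frac59h^2$. Apply~\eqref{eq:hole} to both splits. For an absolute constant $c$, the hole lengths of the children arising from side $j$ sum to at most $g_j+c\sqrt{r+h}$. Using $(x+y)^2\le\frac65x^2+6y^2$, the hole lengths $h_i$ of all the children satisfy
\[
\sum_ih_i^2\le\sum_{j=1}^2\bigl(g_j+c\sqrt{r+h}\bigr)^2
\le\frac23h^2+12c^2(r+h)\le\frac34h^2+O(r).
\]
The last step uses $12c^2h\le h^2/12+O(1)$ and $r\ge1$. The final bound also holds when $r=1$.

On each level of the tree, the values $r$ sum to $O(n)$. By induction from the root, the values $h^2$ also sum to $O(n)$ on each level. Hence each level has total load $O(n)$ and is computed in $O(n)$ time. Summing over the $O(\log n)$ levels proves the lemma. \qed

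\end{document}
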